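# What the weighted relational model counts: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clairambault and Forest proved that each coefficient of a simply typed λ-term in the weighted relational model equals its number of witnesses in generalized species, divided by the order of a group of positive symmetries. We prove this by one induction on normal forms, using the product rule for exponential generating series and one evidently free group action. We then give direct proofs of their three companion formulas for rigid intersection type derivations, for arbitrary terms.

## 1. The theorem and earlier proofs

Let $\Gamma\vdash M:A$ be a simply typed λ-term, and let $\gamma$ and $a$ be intersection types refining $\Gamma$ and $A$. The relational model weighted by $\mathbb N\cup\{\infty\}$ [8, 9] assigns to these data a number $W_M(\gamma,a)$. Generalized species [5] assign to them a set $E_M(\gamma,a)$ of *witnesses*. The integers $m_-$ and $m_+$ count negative and positive symmetries. Section 2 gives all definitions.

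The main result announced by Clairambault and Forest is the final corollary of [1, §4.3].

**Theorem 1.** For every simply typed term $\Gamma\vdash M:A$ and all $\gamma,a$,
$$W_M(\gamma,a)=\frac{\#E_M(\gamma,a)}{m_-(\gamma)\,m_+(a)}.$$

**Earlier work.** Composition of profunctors takes a quotient by a group action, so it does not in general commute with counting. The known approaches handle this by finding a class of well-behaved morphisms closed under the operations of the model.

- Clairambault and Forest [1] use the cartesian closed bicategory of thin spans [2], built from two biorthogonality constructions. They equip it with a new exponential and construct structure-preserving maps from it to both models. Related collapses of concurrent games appear in [3, 4].
- Earlier, Tsukada, Asada and Ong [15] used polarized symmetries to associate matrices to profunctors, functorially on a class containing the denotations of terms.
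- Recently, Tsukada, Asada and Hirata [16] identified stability [6, 13] as the reason for this functoriality. (Our account of [16] follows its abstract.) This is the most conceptual route we know. Stability of denotations comes from a refined model of linear logic, whose objects are groupoids equipped with biorthogonally closed families of subgroups [6].

**What is new.** The contribution is the proof. In a normal form, the function in every application is headed by a variable. A variable denotes a hom-functor, on which automorphisms act freely, and application preserves this freeness. Hence every quotient that occurs is an exact division.

The whole proof is Section 3. It needs no auxiliary model, orthogonality, closure under composition or coherence check. Besides the definitions, it uses two standard facts:

- **(F1)** Every simply typed term has a β-normal form.
- **(F2)** $W_M$ is invariant under β-reduction, and so is $E_M$ up to natural isomorphism. This is soundness of the interpretation in a cartesian closed (bi)category [5, 8].

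Section 4 proves the other counting results of [1], which concern rigid derivations (Theorem 2). It is not needed for Theorem 1, but it also shows that (F1) and (F2) can be avoided altogether. No lemma of [1] is used. We do not reprove its theorems about arbitrary thin spans, which are the machinery that we bypass.

## 2. Definitions

Cardinalities lie in $\mathbb N\cup\{\infty\}$. We compute in $[0,\infty]$, with $0\cdot\infty=0$. A sum indexed by $[\gamma]$ runs over one representative of each isomorphism class.

### Types and symmetries

For a groupoid $C$, the groupoid $!C$ has as objects the finite sequences $\alpha=\langle a_1,\dots,a_n\rangle$ of objects of $C$. A morphism to $\langle a'_1,\dots,a'_n\rangle$ is a pair $(\sigma,(\theta_i))$, with $\sigma\in S_n$ and $\theta_i:a_i\to a'_{\sigma(i)}$. Morphisms are also called *symmetries*. Put
$$[\![o]\!]=\{\star\},\qquad [\![A\to B]\!]={!}[\![A]\!]\times[\![B]\!],\qquad [\![\Gamma]\!]=\prod_{(x:A)\in\Gamma}{!}[\![A]\!],$$
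where $\{\star\}$ is the trivial groupoid. Objects and morphisms of $[\![A\to B]\!]$ are written $\alpha\multimap b$ and $\chi\multimap\psi$.

An object $\gamma\in[\![\Gamma]\!]$ has one sequence $\gamma_x$ for each variable $x$. Its *positions* are the places in these sequences, and $\gamma|I$ is its restriction to a set $I$ of positions. We write $\oplus$ for concatenation, variable by variable. The object whose only entry is $a$, at the variable $x$, is written $x{:}\langle a\rangle$.

Polarized symmetries go back to Melliès [10]. As in [1], they are defined as follows.

- $\mathrm{id}_\star$ is both positive and negative.
- $(\sigma,(\theta_i))$ is negative if all $\theta_i$ are negative. It is positive if $\sigma=\mathrm{id}$ and all $\theta_i$ are positive.
- $\chi\multimap\psi$ has a given polarity if $\psi$ has that polarity and $\chi$ has the opposite one.
- A symmetry of contexts has a given polarity if all its components do.

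Each polarity is closed under composition and inverses. A symmetry $(\xi,\psi)$ of pairs $(\gamma,a)$ is *positive* if $\xi$ is negative and $\psi$ is positive.

Write $m(a)=\#\mathrm{Aut}(a)$. If the isomorphism classes of entries of $\alpha$ have multiplicities $k_1,\dots,k_r$, put $\alpha!=k_1!\cdots k_r!$. Put $\gamma!=\prod_x\gamma_x!$. Define
$$m_\pm(\star)=1,\qquad m_\pm(\alpha\multimap b)=m_\mp(\alpha)\,m_\pm(b),\qquad m_\pm(\gamma)=\prod_x m_\pm(\gamma_x),$$
$$m_+(\alpha)=\prod_i m_+(a_i),\qquad m_-(\alpha)=\alpha!\prod_i m_-(a_i).$$
These numbers depend only on isomorphism classes. Since $m(\alpha)=\alpha!\prod_i m(a_i)$, induction gives
$$m=m_+\,m_-. \tag{1}$$

*Agreement with [1].* An object is *canonical* if each of its automorphisms is a positive automorphism followed by a negative one. In [1], $m_\pm$ counts the automorphisms of polarity $\pm$ of a canonical representative. By induction, these two counts are at most our $m_\pm$ at every object. At a canonical object their product is at least $m$, so (1) forces equality.

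### The weighted relational model

A morphism of this model is a family of formal power series, and composition is substitution. Take an indeterminate $X_{x,a}$ for each $(x:A)\in\Gamma$ and each isomorphism class of objects $a\in[\![A]\!]$. Let $X^\gamma$ be the product of the indeterminates of the entries of $\gamma$, and write $W_M(a)=\sum_{[\gamma]}W_M(\gamma,a)X^\gamma$. Projection, currying and evaluation give
$$W_x(a)=X_{x,a},\qquad W_{\lambda x.M}(\gamma,\alpha\multimap b)=W_M((\gamma,\alpha),b),$$
$$W_{MN}(b)=\sum_{[\alpha]}W_M(\alpha\multimap b)\prod_i W_N(a_i).$$

### Generalized species

We make two standard identifications. Contexts are tuples of sequences, through the equivalence $!(C+C')\simeq{!C}\times{!C'}$. Contravariant actions are made covariant by inverting symmetries. Thus $E_M$ is a functor $[\![\Gamma]\!]\times[\![A]\!]\to\mathbf{Set}$. The interpretation [5, 11, 14] is
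$$E_x(\gamma,a)=\mathrm{Hom}(\gamma,x{:}\langle a\rangle),\qquad E_{\lambda x.M}(\gamma,\alpha\multimap b)=E_M((\gamma,\alpha),b),$$
$$E_{MN}(\gamma,b)=\int^{\alpha}\!\int^{\gamma_0,\dots,\gamma_n}\mathrm{Hom}\Big(\gamma,\bigoplus_{i=0}^n\gamma_i\Big)\times E_M(\gamma_0,\alpha\multimap b)\times\prod_{i=1}^nE_N(\gamma_i,a_i).$$
The action on $E_x$ is $(\xi,\psi)\cdot h=\langle\psi\rangle h\xi^{-1}$.

We spell out the last clause. A symmetry $\gamma\to\bigoplus_i\gamma_i$ is exactly an ordered partition $(I_i)$ of the positions of $\gamma$, with empty parts allowed, together with symmetries $\gamma|I_i\to\gamma_i$. The inner coend absorbs these symmetries. It is therefore Joyal's product [7] of functors $[\![\Gamma]\!]\to\mathbf{Set}$:
$$\Big(\bigotimes_i F_i\Big)(\gamma)=\coprod_{(I_i)}\ \prod_i F_i(\gamma|I_i).$$
A symmetry of $\gamma$ moves the parts and acts on the components by its restrictions. Put
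$$E_{!N}(-,\alpha)=\bigotimes_{i=1}^nE_N(-,a_i),\qquad T_{\alpha,b}=E_M(-,\alpha\multimap b)\otimes E_{!N}(-,\alpha).$$

A symmetry $\chi=(\sigma,(\theta_i))$ out of $\alpha$ acts on $E_{!N}$ by applying $\theta_i$ to the $i$-th component and moving that component, with its part, to place $\sigma(i)$. It acts on $(I,J,e,f)\in T_{\alpha,b}(\gamma)$ by acting on both $e$ and $f$, leaving $I$ and $J$ unchanged. The outer coend identifies $t$ with $\chi\cdot t$. So
$$E_{MN}(\gamma,b)\cong\coprod_{[\alpha]}T_{\alpha,b}(\gamma)\big/\mathrm{Aut}(\alpha). \tag{2}$$

## 3. Proof of Theorem 1

For $F:[\![\Gamma]\!]\to\mathbf{Set}$, define the series
$$|F|=\sum_{[\gamma]}\frac{\#F(\gamma)}{m_-(\gamma)}\,X^\gamma .$$
We must prove
$$|E_M(-,a)|=m_+(a)\,W_M(a). \tag{3}$$

The number of ordered partitions $(I_i)$ with $\gamma|I_i\cong\gamma_i$ for all $i$ is zero unless $\gamma\cong\bigoplus_i\gamma_i$. In that case it is the product of multinomial coefficients $\gamma!/\prod_i\gamma_i!$, which equals $m_-(\gamma)/\prod_i m_-(\gamma_i)$. This gives the usual product rule:
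$$\Big|\bigotimes_iF_i\Big|=\prod_i|F_i|. \tag{4}$$

By (F1) and (F2), we may assume that $M$ is normal. Normal terms $N$ and *neutral* terms $P$ are generated by
$$P::=x\mid P\,N,\qquad N::=P\mid\lambda x.N .$$
We prove (3) by induction, together with the following statement:

> $(\ast)$ If $P$ is neutral, then $\mathrm{Aut}(a)$ acts freely on $E_P(\gamma,a)$.

**Variable.** The group $\mathrm{Aut}(a)$ acts on $\mathrm{Hom}(\gamma,x{:}\langle a\rangle)$ by composition, hence freely. This set has $m(a)$ elements if $\gamma\cong x{:}\langle a\rangle$, and is empty otherwise. By (1),
$$|E_x(-,a)|=\frac{m(a)}{m_-(a)}X_{x,a}=m_+(a)\,W_x(a).$$

**Abstraction.** Both models only rebracket their arguments. The denominator in Theorem 1 does not change, because
$$m_-((\gamma,\alpha))\,m_+(b)=m_-(\gamma)\,m_+(\alpha\multimap b).$$

**Application $PN$.** By $(\ast)$ for $P$, the group $\mathrm{Aut}(\alpha\multimap b)=\mathrm{Aut}(\alpha)\times\mathrm{Aut}(b)$ acts freely on the component $e$ of $(I,J,e,f)\in T_{\alpha,b}(\gamma)$. It therefore acts freely on $T_{\alpha,b}(\gamma)$.

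It follows that $\mathrm{Aut}(b)$ acts freely on the quotient by $\mathrm{Aut}(\alpha)$, which is $(\ast)$ for $PN$. It also follows that every $\mathrm{Aut}(\alpha)$-orbit in (2) has exactly $m(\alpha)$ elements. By (4), the induction hypotheses and (1),
$$
\begin{aligned}
|E_{PN}(-,b)|&=\sum_{[\alpha]}\frac1{m(\alpha)}\,|E_P(-,\alpha\multimap b)|\prod_i|E_N(-,a_i)|\\
&=\sum_{[\alpha]}\frac{m_-(\alpha)\,m_+(b)\,m_+(\alpha)}{m(\alpha)}\,W_P(\alpha\multimap b)\prod_iW_N(a_i)\\
&=m_+(b)\,W_{PN}(b).\qquad\blacksquare
\end{aligned}
$$

## 4. The companion formulas for rigid derivations

Clairambault and Forest also describe both models through *rigid derivations*. These are non-idempotent intersection type derivations with sequences in place of multisets. They do not satisfy subject reduction, so in this section we work directly with arbitrary terms.

An *expression* $K$ is a term or a symbol $!N$, whose types are sequences. We define a groupoid $D_K$ of derivations, a functor $\partial$ giving their conclusions, and a witness $\hat d\in E_K(\partial d)$ for each derivation $d$.

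- $D_x=[\![A]\!]$, with $\partial a=(x{:}\langle a\rangle,a)$, and likewise on morphisms. The witness $\hat a$ is the identity.
- $D_{\lambda x.M}=D_M$, with conclusions rebracketed and the same witnesses.
- $D_{!N}={!D_N}$. If $\partial d_i=(\gamma_i,a_i)$, then $\partial\langle d_i\rangle_i=(\bigoplus_i\gamma_i,\langle a_i\rangle_i)$. The witness is $(\hat d_i)_i$, with the partition into the blocks $\gamma_i$. If $\partial\varphi_i=(\xi_i,\psi_i)$, then $\partial(\sigma,(\varphi_i))=(\xi,(\sigma,(\psi_i)))$, where $\xi$ maps block $i$ onto block $\sigma(i)$ by $\xi_i$.
- $D_{MN}\subseteq D_M\times D_{!N}$ consists of the pairs $(d_1,d_2)$ with conclusions $(\gamma_1,\alpha\multimap b)$ and $(\gamma_2,\alpha)$, for the same $\alpha$. The conclusion is $(\gamma_1\oplus\gamma_2,b)$. Morphisms and their conclusions are defined in the same way. The witness is the class of $(\hat d_1,\hat d_2)$, with the partition into the two blocks.

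Thus $D_M$ is the groupoid $\mathbf{IT}(M)$ of [1, Figures 1 and 2], which [1] identifies with the apex of the thin span of $M$. Call a witness *rigid* if it has the form $\hat d$.

**Theorem 2** ([1, §§4.2–4.3]). Let $\Gamma\vdash M:A$ be any simply typed term, and let $j=(\gamma,a)$.

(a) The map $(d,\theta)\mapsto\theta\cdot\hat d$ is a bijection
$$\{(d,\theta): d\in D_M,\ \theta:\partial d\to j\text{ positive}\}\ \longrightarrow\ E_M(j).$$

(b) If $\gamma$ and $a$ are canonical, then $W_M(j)$ is the number of $d\in D_M$ that admit a positive symmetry $\partial d\to j$.

(c) We have
$$W_M(j)=\sum_{[d]\,:\,\partial d\cong j}\frac{m_+(\gamma)\,m_-(a)}{\#\mathrm{Aut}(d)}.$$

The proof consists of three inductions on expressions. The first only compares definitions.

**Lemma 3.** We have $\theta\cdot\hat d=\hat d'$ if and only if $\theta=\partial\varphi$ for some $\varphi:d\to d'$.

*Proof.* For a variable and $\theta=(\xi,\psi)$, both sides say $\xi=x{:}\langle\psi\rangle$. Abstraction is rebracketing.

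For $!N$, let $\theta=(\xi,(\sigma,(\psi_i)))$. The equation says that $\xi$ maps each block $i$ onto block $\sigma(i)$, and that its restrictions satisfy $(\xi_i,\psi_i)\cdot\hat d_i=\hat d'_{\sigma(i)}$.

For $MN$, let $\theta=(\xi,\psi)$. The equation says that $\xi=\xi_1\oplus\xi_2$ and that some $\chi$ satisfies both $(\xi_1,\chi\multimap\psi)\cdot\hat d_1=\hat d'_1$ and $(\xi_2,\chi)\cdot\hat d_2=\hat d'_2$.

In both cases the induction hypothesis turns the condition into the definition of a morphism $d\to d'$ with conclusion $\theta$. ∎

### A three-valued invariant

Consider the ordered set $\{0,1,\infty\}$ under multiplication, with $0\cdot\infty=0$. Let $p\Rightarrow q$ be the largest $r$ in this set with $rp\le q$. Then
$$r\le(p\Rightarrow q)\iff rp\le q .$$
Each of $pq$ and $p\Rightarrow q$ equals $1$ exactly when $p=q=1$.

This is the three-element Sugihara monoid of relevance logic. Our use of it resembles the use of coherence as a correctness criterion for proof nets [12]. An analogy between coherence and stability is noted in [17].

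For a permutation $\sigma$, put $v(\sigma)=1$ if $\sigma=\mathrm{id}$, and $v(\sigma)=\infty$ otherwise. For symmetries, put
$$v(\mathrm{id}_\star)=1,\qquad v(\sigma,(\theta_i))=v(\sigma)\prod_i v(\theta_i),\qquad v(\chi\multimap\psi)=v(\chi)\Rightarrow v(\psi).$$
On contexts, take the product over the variables. Then $v(\xi\oplus\xi')=v(\xi)v(\xi')$. By induction on types:

- $v(\theta)=1$ exactly when $\theta$ is an identity;
- $v(\theta)\ge1$ if $\theta$ is negative, and $v(\theta)\le1$ if $\theta$ is positive.

**Lemma 4.** Let $\varphi$ be a morphism of $D_K$, with $\partial\varphi=(\xi,\psi)$. Then $v(\xi)\le v(\psi)$. If $\partial\varphi$ is positive, then $\varphi$ is an identity.

*Proof.* We first prove the inequality. For a variable it is an equality. For an abstraction it is the defining property of $\Rightarrow$. For an application whose premises have conclusions $(\xi_1,\chi\multimap\psi)$ and $(\xi_2,\chi)$, induction gives
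$$v(\xi_2)\le v(\chi),\qquad v(\xi_1)\,v(\chi)\le v(\psi). \tag{5}$$
Hence $v(\xi_1\oplus\xi_2)\le v(\psi)$.

For $!N$ it suffices, by induction, to show $v(\xi)\le v(\sigma)\prod_i v(\xi_i)$. This is an equality if $\sigma=\mathrm{id}$. Otherwise the right side is $\infty$, unless some $v(\xi_i)=0$. In that case $\xi_i$ acts on some entry by a symmetry of value $0$. So does $\xi$, and therefore $v(\xi)=0$.

Now let $\partial\varphi$ be positive. Then $1\le v(\xi)\le v(\psi)\le1$, so $\partial\varphi$ is an identity. For a variable, this makes $\varphi$ an identity. In the other cases the conclusions of the premises of $\varphi$ are identities. This is immediate for abstractions and sequences, and for an application (5) gives $v(\chi)=1$. By induction the premises are identities, and so is $\varphi$. ∎

### Making a witness rigid

We use coordinates on symmetries. Fix a sequence $\alpha$, and let $s$ range over all occurrences of sequences in $\alpha$, including $\alpha$ itself. The *depth* of $s$ is the number of sequences strictly enclosing it.

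A symmetry $\chi$ out of $\alpha$ is exactly an arbitrary choice of a permutation $\chi_s$ of the places of each $s$. This choice determines the target. So the symmetries out of $\alpha$ form the finite set
$$G=\prod_s S_{\mathrm{length}(s)}.$$

For $\chi,\chi'\in G$, the symmetry $\chi'\chi^{-1}$ has the permutation $\chi'_s\chi_s^{-1}$ at the occurrence to which $\chi$ moves $s$. Polarity and $v$ ignore the order of entries and only test which permutations are trivial. This gives two facts.

- **(C1)** $\chi'\chi^{-1}$ is negative exactly when $\chi$ and $\chi'$ agree at odd depths. It is positive exactly when they agree at even depths.
- **(C2)** For fixed $\alpha$, the value $v(\chi'\chi^{-1})$ depends only on the set $\{s:\chi_s\ne\chi'_s\}$.

**Lemma 5.** Every witness of $K$ is carried to a rigid witness by some positive symmetry.

*Proof.* **Variable.** The witness is a symmetry $h:\langle c\rangle\to\langle a\rangle$. Let $\xi$ be the symmetry out of $\langle c\rangle$ that agrees with $h$ at even depths and is trivial at odd depths. By (C1), $\xi$ is negative and $\xi h^{-1}=\langle\psi\rangle$ is positive. Then $(\xi,\psi)\cdot h$ is an identity, hence rigid.

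**Abstraction.** Rebracketing preserves positivity.

**Sequence.** A permutation of positions is a negative symmetry of the context. Use one to turn the parts of the partition into consecutive blocks. Then apply the induction hypothesis in each block. The resulting symmetry $(\bigoplus_i\xi_i,(\mathrm{id},(\psi_i)))$ is positive.

**Application.** Again make the two parts consecutive. The witness is then represented by $e\in E_M(\gamma_1,\alpha\multimap b)$ and $f\in E_{!N}(\gamma_2,\alpha)$.

For each $\chi\in G$, apply the induction hypothesis to $(\mathrm{id},\chi\multimap\mathrm{id})\cdot e$ and to $(\mathrm{id},\chi)\cdot f$. This lets us choose $L,R\in G$ and $\xi,\zeta,\psi$, all depending on $\chi$, such that
$$(\xi,L\multimap\psi)\cdot e\quad\text{and}\quad(\zeta,R)\cdot f\quad\text{are rigid.}$$
Here $\xi$, $\zeta$ and $L\chi^{-1}$ are negative, while $\psi$ and $R\chi^{-1}$ are positive. By (C1), $\chi$ agrees with $L$ at odd depths and with $R$ at even depths. So the pair $(L,R)$ determines $\chi$.

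If $L=R$ for some $\chi$, then the positive symmetry $(\xi\oplus\zeta,\psi)$ carries the class of $(e,f)$ to a rigid witness. It therefore suffices to show that
$$\Phi:G\to G,\qquad \Phi(\chi)_s=L_s^{-1}R_s,$$
is surjective. Since $G$ is finite, it suffices to show that $\Phi$ is injective.

Suppose $\Phi(\chi)=\Phi(\chi')$, and mark the data chosen for $\chi'$ with primes. For every $s$, we have $L_s=L'_s$ exactly when $R_s=R'_s$. By (C2), the values $v(L'L^{-1})$ and $v(R'R^{-1})$ are equal. Call this value $r$. Each of the symmetries
$$(\xi'\xi^{-1},\ L'L^{-1}\multimap\psi'\psi^{-1})\qquad\text{and}\qquad(\zeta'\zeta^{-1},\ R'R^{-1})$$
carries a rigid witness to a rigid witness. Lemmas 3 and 4 give
$$1\le v(\zeta'\zeta^{-1})\le r\le v(\xi'\xi^{-1})\,r\le v(\psi'\psi^{-1})\le1 .$$
Thus $r=1$. So $L=L'$ and $R=R'$, and hence $\chi=\chi'$. ∎

### Proof of Theorem 2

(a) Surjectivity is Lemma 5. Suppose $\theta\cdot\hat d=\theta'\cdot\hat d'$, with $\theta$ and $\theta'$ positive. By Lemma 3, $\theta'^{-1}\theta=\partial\varphi$ for some $\varphi:d\to d'$. By Lemma 4, $\varphi$ is an identity. So $d=d'$ and $\theta=\theta'$.

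(b) The pair $j$ has $m_-(\gamma)m_+(a)$ positive automorphisms. So a derivation $d$ that admits one positive symmetry $\partial d\to j$ admits exactly that many. Apply (a) and Theorem 1.

(c) By Lemmas 3 and 5, the orbits of $\mathrm{Aut}(j)$ on $E_M(j)$ correspond to the classes $[d]$ with $\partial d\cong j$. By Lemma 3, the stabilizer of $\hat d$ is $\partial(\mathrm{Aut}(d))$. By Lemma 4, this group is isomorphic to $\mathrm{Aut}(d)$. The orbit–stabilizer formula gives
$$\#E_M(j)=\sum_{[d]\,:\,\partial d\cong j}\frac{m(\gamma)\,m(a)}{\#\mathrm{Aut}(d)}.$$
Apply Theorem 1 and (1). ∎

**Remark (avoiding normalization).** Lemmas 3–5 use neither Theorem 1 nor (F1) and (F2). They show that the action in (2) is free for every application.

Indeed, suppose $\chi\in\mathrm{Aut}(\alpha)$ fixes $(I,J,e,f)$. Transport $(e,f)$ to a rigid pair $(\hat d_1,\hat d_2)$ as in the proof of Lemma 5. For the conjugate $\chi'=L\chi L^{-1}$, the symmetry $(\mathrm{id},\chi'\multimap\mathrm{id})$ fixes $\hat d_1$, and $(\mathrm{id},\chi')$ fixes $\hat d_2$. Lemmas 3 and 4 give $1\le v(\chi')\le1$, so $\chi$ is the identity. The calculation of Section 3 then proves Theorem 1 by induction on arbitrary terms, from the definitions alone.
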